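\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\RiskOpt}{\mathrm{RiskOpt}}
\newcommand{\half}{\tfrac12}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$\par}

\newtheorem{theorem}{Theorem}[section]
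\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Near-Optimality of Linear Recovery\\ by Exchanging Signal and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of $Bx$ from an observation $\omega=Ax+\xi$ in the case where both the signal set and the unit ball of the norm conjugate to the loss are spectratopes. Juditsky and Nemirovski proved that a linear estimate found by convex programming is then minimax optimal up to a logarithmic factor, whatever the matrices $A$ and $B$. We give a short proof of this theorem, in its full generality and with the constant $64$ reduced to $8$. The dual of the program defining the estimate supplies a Gaussian random signal so weak that the noise can contain an independent copy of it. No estimate can tell the signal from the copy, and the lower bound on the risk follows from the triangle and Cauchy--Schwarz inequalities.
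\end{abstract}

\section{Introduction}

The question of when linear estimates are nearly as good as arbitrary ones has been studied since the work of Pinsker \cite{Pin}; classical answers cover direct observations of signals from quadratically convex orthosymmetric sets \cite{DLM} and the estimation of linear forms \cite{Don}. This note is about the following version of the question. We observe
\begin{equation}\label{obs}
\omega=Ax+\xi\in\bR^m,
\end{equation}
where $x$ is an unknown point of a known set $\cX\subset\bR^n$ and $\xi$ is random noise, and we want to estimate $Bx\in\bR^\nu$, the error being measured in a norm $\|\cdot\|$. The matrices $A$ and $B$ are arbitrary. Juditsky and Nemirovski treated ellitopic signal sets and Euclidean loss in \cite{JNa}. In \cite{JN} (see also \cite[Chapter 4]{JNbook}) they passed to the case where $\cX$ and the unit ball $\cB_*$ of the conjugate norm are \emph{spectratopes}. This class, defined in Section \ref{sec:spec}, contains bounded intersections of ellipsoids centered at the origin, $\|\cdot\|_p$-balls with $p\geq2$, and the unit ball of the spectral norm.

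In short, what we prove (Proposition \ref{prop:main}) is this:
\begin{quote}
\emph{Let $\cX$ and $\cB_*$ be spectratopes of sizes $D$ and $F$, and let $\Opt$ be the optimal value of the convex program of \cite{JN}. The linear estimate produced by the program has risk at most $\Opt$, and
\[
\Opt\leq 8\sqrt{(2\ln F+10\ln2)(2\ln D+10\ln2)}\;\RiskOpt,\eqno{(*)}
\]
where $\RiskOpt$ is the minimax risk, over all estimates, under Gaussian noise.}
\end{quote}
With $64$ in place of $8$ this is the main result of \cite{JN}, Proposition 3.3 of the arXiv version, which strengthens the journal version.\footnote{All references to statements and sections of \cite{JN} are to the arXiv version.} Our contribution is the proof of $(*)$. It differs from the one in \cite[Sections 5.6--5.7]{JN}, the only one we know of, in three respects.
\begin{itemize}
\item In \cite{JN} the minimax risk is bounded from below by a quantile risk, and the latter by way of the Bayes estimate for a Gaussian prior. Anderson's lemma is applied three times, to single out that estimate and to separate its bias from its stochastic error. We replace all this by one observation (Lemma \ref{lem:exchange}): if $x,x'\sim\cN(0,W)$ are independent and $AWA^T$ is dominated by the noise covariance, then $\omega$ can be written as $Ax+Ax'+\zeta$, and either of $x,x'$ may be the signal.
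\item In \cite{JN} the noise covariance and the prior come from two saddle point problems, the second depending on a parameter, and two different conic programs are dualized. We dualize the original program once. The prior is read off the \emph{off-diagonal} blocks of the multipliers, and it satisfies the above domination automatically (Lemma \ref{lem:dual}).
\item In \cite{JN} the norm of a Gaussian vector is shown to be large with fixed probability, using a Cram\'er bound for the lower tail of a quadratic form. We work with expectations and need only the identity $\bE\{\gamma^4\}=3$ for $\gamma\sim\cN(0,1)$.
\end{itemize}
No result of \cite{JN} is assumed. Apart from textbook convex duality, the only outside fact we use is the standard tail bound for Gaussian matrix series, which is an input to \cite{JN} as well.

Several ingredients are borrowed. The estimate and the upper bound on its risk are from \cite{JN}. So are the use of matrix concentration to keep a Gaussian vector inside a spectratope, and the device of testing a norm against a correlated Gaussian vector aligned by a singular value decomposition \cite[Lemmas 5.2 and 3.2]{JN}. Gaussian priors nearly supported on the signal set go back to \cite{Pin}. Lemma \ref{lem:exchange} is a randomized form of the two-point argument of optimal recovery \cite{MR}, and the constraints in Lemma \ref{lem:dual} are a matrix analogue of those defining the modulus of continuity in \cite{Don}. Related devices occur in other lower bounds: see \cite[Section 8.3]{Ham} for a symmetrization with two posterior samples, attributed there to Peng and Neykov, and \cite{Wang} for trading Gaussian noise against a random shift of the mean.

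Section \ref{sec:prelim} recalls spectratopes and the Gaussian bound we need. Section \ref{sec:main} describes the estimate and states the main result together with the two lemmas behind it. Section \ref{sec:proofs} contains the proofs, and Appendix \ref{app} states the standard facts on duality and Schur complements used in them.

\section{Preliminaries}\label{sec:prelim}

We write $\bS^d$ for the space of symmetric $d\times d$ matrices, $\succeq$ for the semidefinite order, and $I$ for an identity matrix of the size required by the context. Gaussian distributions are allowed to be degenerate.

\subsection{Spectratopes}\label{sec:spec}
Following \cite{JN}, a \emph{basic spectratope} of \emph{size} $D=\sum_kd_k$ is a set
\begin{equation}\label{spec}
\cX=\{x\in\bR^n:\ \exists t\in\cT:\ R_k^2[x]\preceq t_kI,\ k\leq K\},\qquad R_k[x]=\sum_{i=1}^nx_iR^{ki},\quad R^{ki}\in\bS^{d_k}.
\end{equation}
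Here $\cT\subset\bR^K_+$ is convex and compact, contains a positive vector, and contains $t'$ whenever $0\leq t'\leq t\in\cT$; it is also required that $R_1[x],\dots,R_K[x]$ vanish simultaneously only at $x=0$. A \emph{spectratope} is a linear image of a basic one, and is assigned the same size.

\paragraph{Linear maps and support function.} For $W\in\bS^n$ put $\cR_k[W]=\sum_{i,j}W_{ij}R^{ki}R^{kj}$. Then $\cR_k[xx^T]=R_k^2[x]$, so the linear map $\cR_k$ is $\succeq$-monotone. For a collection $\Lambda=\{\Lambda_k\in\bS^{d_k}\}_{k\leq K}$ define $\cR^*[\Lambda]\in\bS^n$ by
\begin{equation}\label{adjoint}
\Tr(W\cR^*[\Lambda])=\sum_k\Tr(\Lambda_k\cR_k[W])\qquad\forall W\in\bS^n,
\end{equation}
and let $\lambda[\Lambda]=[\Tr(\Lambda_1);\dots;\Tr(\Lambda_K)]$ and $\phi_\cT(\lambda)=\max_{t\in\cT}\lambda^Tt$. We write $\Lambda\succeq0$ when all $\Lambda_k\succeq0$. Taking $W=xx^T$ in (\ref{adjoint}) gives $x^T\cR^*[\Lambda]x=\sum_k\Tr(\Lambda_kR_k^2[x])$. Hence $\cR^*[\Lambda]\succ0$ when all $\Lambda_k=I$, and
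\begin{equation}\label{relax}
x^T\cR^*[\Lambda]x\leq\phi_\cT(\lambda[\Lambda])\qquad\forall (x\in\cX,\ \Lambda\succeq0).
\end{equation}

\subsection{Gaussian vectors and spectratopes}
We use the following inequality \cite[Theorems 4.1.1 and 4.6.1]{Tropp}.
\begin{theorem}\label{thm:tropp}
Let $G_1,\dots,G_n\in\bS^d$ and $\tau\geq0$ satisfy $\sum_iG_i^2\preceq\tau I$, and let $g\sim\cN(0,I_n)$. For every $\kappa>0$, the spectral norm of $\sum_ig_iG_i$ exceeds $\kappa\sqrt{\tau}$ with probability at most $2d\,e^{-\kappa^2/2}$.
\end{theorem}
For a positive integer $D$, set
\[
\kappa_D=\sqrt{2\ln D+10\ln2},\qquad\text{so that}\quad \kappa_D>1\quad\text{and}\quad 2De^{-\kappa_D^2/2}=\tfrac1{16}.
\]
A union bound (Section \ref{pf:gauss}) gives the next statement; cf.\ \cite[Lemma 5.2]{JN}.
\begin{lemma}\label{lem:gauss}
Let $\cX$ be given by {\rm(\ref{spec})}, and let $W\succeq0$ and $t\in\cT$ satisfy $\cR_k[W]\preceq t_kI$, $k\leq K$. If $x\sim\cN(0,W)$, then $\Prob\{x\notin\kappa_D\cX\}\leq\frac1{16}$.
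\end{lemma}

\section{Near-optimal linear estimation under random noise}\label{sec:main}

\subsection{Situation and goal}\label{sec:goal}
We are given $A\in\bR^{m\times n}$, $B\in\bR^{\nu\times n}$, a norm $\|\cdot\|$ on $\bR^\nu$, a spectratope $\cX\subset\bR^n$, and a nonempty convex compact set $\cQ$ of positive definite $m\times m$ matrices. A distribution $P$ of the noise in (\ref{obs}) is \emph{admissible} if $\bE_{\xi\sim P}\{\xi\xi^T\}\preceq Q$ for some $Q\in\cQ$. An estimate is a Borel map $\wh x:\bR^m\to\bR^\nu$. Its risk and the Gaussian minimax risk are
\begin{align*}
\Risk[\wh x]&=\sup_{x\in\cX,\ P\text{ admissible}}\bE_{\xi\sim P}\{\|Bx-\wh x(Ax+\xi)\|\},\\
\RiskOpt&=\sup_{Q\in\cQ}\ \inf_{\wh x}\ \rho_Q[\wh x],\qquad
\rho_Q[\wh x]:=\sup_{x\in\cX}\bE_{\xi\sim\cN(0,Q)}\{\|Bx-\wh x(Ax+\xi)\|\}.
\end{align*}
If $\cX$ is the image of a basic spectratope under a linear map, we may absorb the map into $A$ and $B$. We therefore take $\cX$ in the form (\ref{spec}). As in \cite{JN}, the loss is subject to
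\begin{quote}
{\bf Assumption A:} \emph{The unit ball of the conjugate norm $\|\cdot\|_*$ is $\cB_*=M\cY$, where $M\in\bR^{\nu\times q}$ and
\[
\cY=\{y\in\bR^q:\ \exists r\in\cU:\ S_\ell^2[y]\preceq r_\ell I_{f_\ell},\ \ell\leq L\}
\]
is a basic spectratope of size $F=\sum_\ell f_\ell$.}
\end{quote}
Thus $\|u\|=\max_{y\in\cY}y^TM^Tu$, and $M$ has rank $\nu$. We denote by $\cS_\ell$, $\cS^*$, $\phi_\cU$ the counterparts for $\cY$ of $\cR_k$, $\cR^*$, $\phi_\cT$, and we put $\Gamma(\Theta)=\max_{Q\in\cQ}\Tr(Q\Theta)$.

\subsection{Building the linear estimate}
The program of \cite{JN} has variables $H\in\bR^{m\times\nu}$, $\Theta\in\bS^m$, $\Lambda=\{\Lambda_k\in\bS^{d_k}\}$, $\Upsilon=\{\Upsilon_\ell\in\bS^{f_\ell}\}$, $\Upsilon'=\{\Upsilon'_\ell\in\bS^{f_\ell}\}$, and reads
\begin{equation}\label{prog}
\begin{gathered}
\Opt=\min\Big\{\phi_\cT(\lambda[\Lambda])+\phi_\cU(\lambda[\Upsilon])+\phi_\cU(\lambda[\Upsilon'])+\Gamma(\Theta):\ \Lambda,\Upsilon,\Upsilon'\succeq0,\\
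\begin{bmatrix}\cR^*[\Lambda]&\half(B-H^TA)^TM\\ \half M^T(B-H^TA)&\cS^*[\Upsilon]\end{bmatrix}\succeq0,\quad
\begin{bmatrix}\Theta&\half HM\\ \half M^TH^T&\cS^*[\Upsilon']\end{bmatrix}\succeq0\Big\}.
\end{gathered}
\end{equation}
The easy half of the result is \cite[Proposition 3.1]{JN}; for completeness we prove it in Section \ref{pf:upper}.
\begin{proposition}\label{prop:upper}
Problem {\rm(\ref{prog})} is strictly feasible and solvable. If $H_*$ is the $H$-component of an optimal solution, the estimate $\wh x_{H_*}(\omega)=H_*^T\omega$ satisfies $\Risk[\wh x_{H_*}]\leq\Opt$.
\end{proposition}

\subsection{Near-optimality in the Gaussian case}
\begin{proposition}\label{prop:main}
In the situation of Section \ref{sec:goal} and under Assumption {\bf A},
\begin{equation}\label{main}
\Risk[\wh x_{H_*}]\leq\Opt\leq8\sqrt{(2\ln F+10\ln2)(2\ln D+10\ln2)}\;\RiskOpt.
\end{equation}
\end{proposition}
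The proof (Section \ref{pf:main}) combines two lemmas. The first holds for any Borel signal set and any norm.
\begin{lemma}[exchanging signal and noise]\label{lem:exchange}
Let $W\succeq0$ satisfy $AWA^T\preceq Q$, and let $x,x'\sim\cN(0,W)$ be independent. Then for every estimate $\wh x$,
\[
\bE\big\{\|B(x-x')\|\,\one_{\{x\in\cX,\,x'\in\cX\}}\big\}\leq2\rho_Q[\wh x].
\]
\end{lemma}
The second is a dual solution of (\ref{prog}) written in factored form.
\begin{lemma}\label{lem:dual}
There exist $Q\in\cQ$, $C\in\bR^{n\times\nu}$ and $E\in\bR^{\nu\times\nu}$ such that
\begin{enumerate}
\item[\rm(a)] $ACC^TA^T\preceq Q$;
\item[\rm(b)] $\cR_k[CC^T]\preceq t_kI$, $k\leq K$, for some $t\in\cT$;
\item[\rm(c)] $EE^T=2M\bar VM^T$, where $\bar V\succeq0$ and $\cS_\ell[\bar V]\preceq\bar r_\ell I$, $\ell\leq L$, for some $\bar r\in\cU$;
\item[\rm(d)] $E^TBC=\Diag\{\sigma_1,\dots,\sigma_\nu\}$ with $\sigma_i\geq0$ and $\sum_i\sigma_i\geq\Opt$.
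\end{enumerate}
\end{lemma}
For a standard Gaussian vector $g$, item (a) says that the signal $Cg$ can be hidden in the noise. By (b) and (c), $Cg$ and $Eg$ are likely to lie in moderate multiples of $\cX$ and $\cB_*$. By (d), the linear form with coefficients $Eg$ certifies that $\|BCg\|$ is large.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:gauss}}\label{pf:gauss}
Write $x=\sum_ig_iw_i$, where $g\sim\cN(0,I_n)$ and $w_i$ are the columns of $W^{1/2}$. Then $R_k[x]=\sum_ig_iR_k[w_i]$ and $\sum_iR_k^2[w_i]=\cR_k[W]\preceq t_kI$. By Theorem \ref{thm:tropp}, the relation $R_k^2[x]\preceq\kappa_D^2t_kI$ fails with probability at most $2d_ke^{-\kappa_D^2/2}$. These bounds sum to $\frac1{16}$, and when all $K$ relations hold, $x\in\kappa_D\cX$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}\label{pf:upper}
\paragraph{1$^o$.} Take $H=0$, $\Theta=I$, and all of $\Lambda_k,\Upsilon_\ell,\Upsilon'_\ell$ equal to $cI$. For large $c$ both block matrices in (\ref{prog}) are positive definite, so the problem is strictly feasible. On the closed feasible set we have $\Lambda,\Upsilon,\Upsilon',\Theta\succeq0$. Since $\cT$ and $\cU$ contain positive vectors and $\cQ$ contains a positive definite matrix, a bound on the objective bounds these four variables. The last constraint then bounds $HM$, and hence $H$, because $M$ has rank $\nu$. Thus the minimum is attained.

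\paragraph{2$^o$.} Take an optimal solution, $x\in\cX$, $y\in\cY$ and $\xi\in\bR^m$. Evaluate the quadratic forms of the two block matrices at $[x;-y]$ and $[\xi;y]$, respectively, and add the results:
\[
y^TM^T\big(Bx-H_*^T(Ax+\xi)\big)\leq x^T\cR^*[\Lambda]x+y^T\cS^*[\Upsilon]y+y^T\cS^*[\Upsilon']y+\xi^T\Theta\xi.
\]
By (\ref{relax}) and its analogue for $\cY$, the right-hand side is at most $\Opt-\Gamma(\Theta)+\xi^T\Theta\xi$. Maximizing over $y\in\cY$, we get the same bound for $\|Bx-H_*^T(Ax+\xi)\|$. Finally, since $\Theta\succeq0$, we have $\bE\{\xi^T\Theta\xi\}\leq\Gamma(\Theta)$ for every admissible noise distribution. \qed

\subsection{Proof of Lemma \ref{lem:exchange}}
Let $\zeta\sim\cN(0,Q-AWA^T)$ be independent of $(x,x')$, and put
\[
\omega=Ax+Ax'+\zeta.
\]
The vector $Ax'+\zeta$ is $\cN(0,Q)$ and independent of $x$. Conditioning on $x$, we obtain
\[
\bE\big\{\|Bx-\wh x(\omega)\|\,\one_{\{x\in\cX\}}\big\}\leq\rho_Q[\wh x].
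\]
By symmetry the same holds with $x'$ in place of $x$, for the same $\omega$. Add the two inequalities and use $\|B(x-x')\|\leq\|Bx-\wh x(\omega)\|+\|Bx'-\wh x(\omega)\|$. \qed

\subsection{Proof of Lemma \ref{lem:dual}}
\paragraph{1$^o$. Duality.} The objective of (\ref{prog}) is the maximum of the bilinear function
\[
\sum_kt_k\Tr(\Lambda_k)+\sum_\ell r_\ell\Tr(\Upsilon_\ell)+\sum_\ell r'_\ell\Tr(\Upsilon'_\ell)+\Tr(Q\Theta)
\]
over $(t,r,r',Q)$ in the convex compact set $\cT\times\cU\times\cU\times\cQ$. By the minimax theorem (Appendix \ref{app}.1) we can fix $(t,r,r',Q)$ so that the infimum of this function over the feasible set is $\Opt$. The problem is strictly feasible, so (Appendix \ref{app}.2) its two block constraints have Lagrange multipliers
\begin{equation}\label{mult}
\begin{bmatrix}W&-Z\\-Z^T&V\end{bmatrix}\succeq0,\qquad
\begin{bmatrix}W'&-Z'\\-Z'^T&V'\end{bmatrix}\succeq0.
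\end{equation}
In view of (\ref{adjoint}), this means that $\Opt$ is the infimum, over $\Lambda,\Upsilon,\Upsilon'\succeq0$ and unconstrained $\Theta,H$, of
\begin{multline*}
\sum_k\Tr\big(\Lambda_k(t_kI-\cR_k[W])\big)+\sum_\ell\Tr\big(\Upsilon_\ell(r_\ell I-\cS_\ell[V])\big)+\sum_\ell\Tr\big(\Upsilon'_\ell(r'_\ell I-\cS_\ell[V'])\big)\\
+\Tr\big(\Theta(Q-W')\big)+\Tr\big(H^T(Z'-AZ)M^T\big)+\Tr(BZM^T).
\end{multline*}
Put $J=ZM^T$. As the infimum is finite, we must have
\[
\cR_k[W]\preceq t_kI,\quad\cS_\ell[V]\preceq r_\ell I,\quad\cS_\ell[V']\preceq r'_\ell I,\quad W'=Q,\quad Z'M^T=AJ,
\]
and then $\Opt=\Tr(BJ)$.

\paragraph{2$^o$. Factorization.} Let $\bar V=\half(V+V')$, $\bar r=\half(r+r')\in\cU$ and $E=(2M\bar VM^T)^{1/2}$, so that (c) holds. Multiply both matrices in (\ref{mult}) by $\Diag\{I,-M\}$ on the left and by its transpose on the right. The lower right blocks become $MVM^T$ and $MV'M^T$. Increasing each of them to their sum $E^2$, we get
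\[
\begin{bmatrix}W&J\\J^T&E^2\end{bmatrix}\succeq0,\qquad
\begin{bmatrix}Q&AJ\\J^TA^T&E^2\end{bmatrix}\succeq0.
\]
Set $C=JE^\dagger$, where $E^\dagger$ is the pseudoinverse of $E$. Taking Schur complements (Appendix \ref{app}.3) yields
\[
CE^T=J,\qquad CC^T\preceq W,\qquad ACC^TA^T\preceq Q.
\]
This gives (a), and (b) follows because $\cR_k$ is monotone. Moreover, $\Tr(E^TBC)=\Tr(BJ)=\Opt$.

Let $E^TBC=O_1\Diag\{\sigma_1,\dots,\sigma_\nu\}O_2^T$ be a singular value decomposition; then $\sum_i\sigma_i\geq\Tr(E^TBC)=\Opt$. Replacing $E$ by $EO_1$ and $C$ by $CO_2$ ensures (d) and changes neither $EE^T$ nor $CC^T$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{pf:main}
The first inequality in (\ref{main}) is Proposition \ref{prop:upper}. For the second, take $Q,C,E$ from Lemma \ref{lem:dual}, let $g,g'\sim\cN(0,I_\nu)$ be independent, and put
\[
x=\frac{Cg}{\kappa_D},\qquad x'=\frac{Cg'}{\kappa_D},\qquad h=\frac{g-g'}{\sqrt2}\sim\cN(0,I_\nu),\qquad z=\frac{Eh}{\sqrt2}.
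\]
Consider the event
\[
\cG=\{x\in\cX,\ x'\in\cX,\ \|z\|_*\leq\kappa_F\}.
\]
By (c), $z$ has the distribution of $My$ with $y\sim\cN(0,\bar V)$. Hence, by (b), (c) and Lemma \ref{lem:gauss}, each of the three conditions fails with probability at most $\frac1{16}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{quarter}
\bE\{h_i^2\one_\cG\}\geq1-\sqrt{\bE\{h_i^4\}\,(1-\Prob\{\cG\})}\geq1-\sqrt{3\cdot\tfrac3{16}}=\tfrac14,\qquad i\leq\nu.
\end{equation}
On $\cG$ we have, by (d),
\begin{equation}\label{test}
\kappa_F\|B(x-x')\|\geq z^TB(x-x')=\frac{h^TE^TBCh}{\kappa_D}=\frac1{\kappa_D}\sum_i\sigma_ih_i^2.
\end{equation}
By (a) and $\kappa_D\geq1$, Lemma \ref{lem:exchange} applies to $x,x'$. Together with (\ref{quarter}) and (\ref{test}), it shows that for every estimate $\wh x$,
\[
2\rho_Q[\wh x]\geq\bE\{\|B(x-x')\|\,\one_\cG\}\geq\frac{\sum_i\sigma_i}{4\kappa_D\kappa_F}\geq\frac{\Opt}{4\kappa_D\kappa_F}.
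\]
Since $Q\in\cQ$ does not depend on $\wh x$, we conclude that $\Opt\leq8\kappa_D\kappa_F\,\RiskOpt$. \qed

\appendix
\section{Duality and Schur complements}\label{app}
All spaces below are finite-dimensional.
\begin{enumerate}
\item \emph{Minimax theorem} \cite{Sion}. If $\cC$ and $\cK$ are nonempty convex sets, $\cK$ is compact, and $f$ is bilinear, then $\inf_{u\in\cC}\max_{v\in\cK}f(u,v)=\max_{v\in\cK}\inf_{u\in\cC}f(u,v)$.

\item \emph{Lagrange duality} \cite[Section 8.6]{Lue}. Let $\cC$ be a convex set, $f$ a linear function, and $L_j$ finitely many affine maps into spaces of symmetric matrices. Suppose that some $u\in\cC$ has $L_j(u)\succ0$ for all $j$, and that $f_*=\inf\{f(u):u\in\cC,\ L_j(u)\succeq0\ \forall j\}$ is finite. Then there are $X_j\succeq0$ with $f_*=\inf_{u\in\cC}[f(u)-\sum_j\Tr(X_jL_j(u))]$.

\item \emph{Schur complement.} If $E$ is symmetric and $\left[\begin{smallmatrix}W&J\\J^T&E^2\end{smallmatrix}\right]\succeq0$, then $C=JE^\dagger$ satisfies $CE=J$ and $CC^T\preceq W$. Indeed, $Ev=0$ forces $Jv=0$, which is the first claim. The second follows by evaluating the quadratic form at $[a;-E^\dagger C^Ta]$, where it equals $a^T(W-CC^T)a$.
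\end{enumerate}

\end{document}
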